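\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\Hau}{\mathcal{H}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Mixed Measures of Three Bodies\\
\large Short Proofs of the Integral Formula and the B\'ezout-type Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fradelizi, Langharst, Madiman and Zvavitch found an integral formula for the mixed measure of three convex sets, and deduced from it a B\'ezout-type inequality for rotationally invariant log-concave measures. We give short, self-contained proofs of both theorems. The formula is obtained without smoothing any of the sets, from the fact that surface area measures vary in total variation under Minkowski addition. The inequality then follows from one slicing of the sphere and one integration by parts. The same arguments cover $C^1$ densities in the formula and Cauchy measures in the inequality, and they give the optimal constant.
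\end{abstract}

\tableofcontents

\bigskip
\noindent{\small Keywords: mixed measures, mixed volumes, surface area, zonoids, Gaussian measure.\\
Mathematics Subject Classification 2020: 52A20, 52A39, 52A40.}

\section{Introduction}

\subsection{Background}

Mixed volumes record how volume responds to Minkowski addition. The weighted Brunn-Minkowski theory asks the same question for a measure $\mu$ on $\R^n$ with a density; throughout, $n\geq 2$. For a convex body $K$ (a compact, convex set with interior points) and a non-empty compact, convex set $C$, the first variation
$$\mu(K;C)=\lim_{t\to0^+}\frac{\mu(K+tC)-\mu(K)}{t}$$
was named the \textit{mixed measure} by Livshyts \cite{Liv19}. Fradelizi, Langharst, Madiman and Zvavitch \cite{FLMZ1} introduced the mixed measure of three sets, the mixed derivative of $\mu(A+sB+tC)$ at $s=t=0$:
\begin{equation}\label{eq:def}
\mu(A;B,C)=\lim_{s\to0^+}\frac{\mu(A+sB;C)-\mu(A;C)}{s}.
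\end{equation}
For the Lebesgue measure, these are the mixed volumes $nV(K[n-1],C)$ and $n(n-1)V(A[n-2],B,C)$.

The paper \cite{FLMZ1} has two main results, a formula for \eqref{eq:def} and an inequality that rests on it. We reprove both, using nothing from \cite{FLMZ1} and only textbook facts from Schneider \cite{Sch14}. We know of no proofs other than the original ones; the later works \cite{FLMZ2,LZ26} quote the formula from \cite{FLMZ1}. Statement numbers for \cite{FLMZ1} refer to its arXiv version.

\subsection{The representation formula}

We write $h_K$ for the support function of $K$, $S_K$ for its surface area measure, and $S_{A[n-2],B}$ for the mixed area measure. The one-sided directional derivative of a function $\phi$ is
$$\phi'(x;v)=\lim_{s\to0^+}\frac{\phi(x+sv)-\phi(x)}{s}.$$

\begin{thm}\label{t:formula}
Let $A$ be a convex body of class $C^2_+$ and let $B,C$ be compact, convex sets in $\R^n$. Let $\mu$ have a continuous density $\phi$ which is Lipschitz near $\partial A$, and such that $\phi'(x;v)$ exists for all $x\in\partial A$ and $v\in\R^n$. Then the limit \eqref{eq:def} exists, and
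\begin{equation}\label{eq:formula}
\begin{split}
\mu(A;B,C)&=(n-1)\int_{\s^{n-1}}h_C(u)\,\phi(\nabla h_A(u))\,dS_{A[n-2],B}(u)\\
&\quad+\int_{\s^{n-1}}h_C(u)\,\phi'\big(\nabla h_A(u);\nabla h_B(u)\big)\,dS_A(u).
\end{split}
\end{equation}
\end{thm}

Every $C^1$ density qualifies, with $\phi'(x;v)=\langle\nabla\phi(x),v\rangle$. The case $\phi\in C^2$ is \cite[Theorem 2.7]{FLMZ1}. There the formula is first proved for smooth $B$. A general $B$ is then approximated by smooth bodies, and five integrals are estimated to show that the derivatives form a uniformly Cauchy sequence. We keep $B$ fixed. Since $S_{A+sB}$ is a polynomial in $s$, it tends to $S_A$ in total variation, and so the directions in which $h_B$ is not differentiable can simply be discarded.

\subsection{The B\'ezout-type inequality}

Let $B_2^n$ be the Euclidean unit ball and $\kappa_n$ its volume, with $\kappa_0=1$. A \textit{centered zonoid} is a Hausdorff limit of finite sums of segments centered at the origin. For the Lebesgue measure, the inequality below was proved by Hug and Schneider \cite{HS11} when $C$ is also a zonoid, and by Artstein-Avidan, Florentin and Ostrover \cite{AFO14} for all $C$.

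\begin{thm}\label{t:main}
Let $d\mu=e^{-W(|x|)}dx$, where $W:[0,\infty)\to\R$ is continuous and non-decreasing, and $t\mapsto W(e^t)$ is convex. Then, for every $R>0$, every centered zonoid $Z$ and every compact, convex set $C$ in $\R^n$,
$$\mu(RB_2^n;Z)\,\mu(RB_2^n;C)\geq\frac{\kappa_{n-1}^2}{\kappa_{n-2}\kappa_n}\,\mu(RB_2^n)\,\mu(RB_2^n;Z,C).$$
\end{thm}

Every increasing, convex $W$ satisfies the hypotheses, and that case is \cite[Theorem 3.4]{FLMZ1}. So does $W(r)=\beta\log(1+r^2)$ with $\beta>0$, which gives the Cauchy measures. The condition on $W(e^t)$ is the one used by Cordero-Erausquin and Rotem \cite{CR23}.

As in \cite{FLMZ1}, we take from \cite{AFO14} the reduction to a segment and the reflection in the hyperplane orthogonal to it. The rest is shorter in three places. First, \cite{FLMZ1} evaluates two spherical integrals separately, one by comparing mixed volumes in different dimensions and the other by passing to Gaussian integrals; here one slicing of the sphere handles both. Second, the radial estimate, proved there with a Taylor series, Beta integrals and a geometric series, becomes one integration by parts. Third, no approximation of $W$ is needed, because Theorem~\ref{t:formula} allows $W$ to have corners.

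Section~\ref{sec:mixed} contains the proof of Theorem~\ref{t:formula}, and Section~\ref{sec:radial} that of Theorem~\ref{t:main}. In Section~\ref{sec:constants}, which the proofs do not depend on, we identify the optimal constant and recover the refinements given in \cite{FLMZ1}. Section~\ref{sec:remarks} has two closing remarks.

\section{Mixed Measures and Surface Area Measures}
\label{sec:mixed}

\subsection{Facts from convex geometry}

The outer unit normal $n_K(x)$ of a convex body $K$ is unique at $\Hau^{n-1}$-almost every $x\in\partial K$, and $S_K$ is the image of $\Hau^{n-1}|_{\partial K}$ under $n_K$. We write $du$ for the spherical Lebesgue measure, and $F(K,u)=\{x\in K:\langle x,u\rangle=h_K(u)\}$. The following can be found in \cite[Sections 1.7, 2.5, 4.2 and 5.1]{Sch14}.

\begin{enumerate}
\item[(F1)] $F(A+sB,u)=F(A,u)+sF(B,u)$ for $s\geq0$. The function $h_B$ is differentiable at almost every $u\in\s^{n-1}$, and at such points $F(B,u)=\{\nabla h_B(u)\}$.
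\item[(F2)] If $A$ is of class $C^2_+$, then $h_A$ is $C^1$ away from the origin and $S_A$ is absolutely continuous with respect to $du$.
\item[(F3)] For $s\geq0$, the measure $S_{A+sB}$ is a polynomial in $s$ whose coefficients are finite measures. In particular, in the total variation norm,
$$S_{A+sB}=S_A+(n-1)s\,S_{A[n-2],B}+O(s^2).$$
\item[(F4)] $\int h_C\,dS_{A[n-2],B}=nV(A[n-2],B,C)$. Mixed volumes are non-negative and symmetric, and they are continuous and Minkowski linear in each argument.
\end{enumerate}

\subsection{The mixed measure of two bodies}

The first variation formula is due to Livshyts \cite{Liv19}. To be self-contained we include the proof by radial functions, a method of Huang, Lutwak, Yang and Zhang \cite{HLYZ16} which was applied to weighted measures by Kryvonos and Langharst \cite{KL23}.

\begin{lem}\label{l:first}
If $\mu$ has a continuous density $\phi$, $K$ is a convex body and $C$ is a compact, convex set, then
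$$\mu(K;C)=\int_{\partial K}h_C(n_K(x))\,\phi(x)\,d\Hau^{n-1}(x).$$
\end{lem}

\begin{proof}
Translating $K$ and $\mu$ together, we may assume that the origin is interior to $K$. For small $t\geq0$, the radial function $\rho_t$ of $K+tC$ is given on $\s^{n-1}$ by
$$\frac1{\rho_t(w)}=\max_{u\in\s^{n-1}}f_w(t,u),\qquad f_w(t,u)=\frac{\langle w,u\rangle}{h_K(u)+th_C(u)}.$$
In particular $\rho_t-\rho_0=O(t)$ uniformly. The maximizers at $t=0$ are the outer normals of $K$ at $x=\rho_0(w)w$, so for almost every $w$ there is just one, $u_0=n_K(x)$. Maximizers $u_t$ at time $t$ then tend to $u_0$, and
$$f_w(t,u_0)-f_w(0,u_0)\leq\frac1{\rho_t(w)}-\frac1{\rho_0(w)}\leq f_w(t,u_t)-f_w(0,u_t).$$
Hence $1/\rho_t(w)$ has right derivative $\partial_tf_w(0,u_0)$ at $t=0$. As $h_K(u_0)=\rho_0(w)\langle w,u_0\rangle$, the right derivative of $\rho_t(w)$ is $h_C(u_0)/\langle w,u_0\rangle$. Polar coordinates and dominated convergence give
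$$\mu(K;C)=\int_{\s^{n-1}}h_C(u_0)\,\phi(x)\,\frac{\rho_0(w)^{n-1}}{\langle w,u_0\rangle}\,dw,$$
and $\rho_0(w)^{n-1}\langle w,u_0\rangle^{-1}dw$ is the area element of $\partial K$.
\end{proof}

\subsection{The mixed measure of three bodies}

\begin{proof}[Proof of Theorem~\ref{t:formula}]
Put $K_s=A+sB$ and $a=\nabla h_A$. By (F1) and (F2), a point $x\in\partial K_s$ with normal $u=n_{K_s}(x)$ has the form
\begin{equation}\label{eq:point}
x=a(u)+sb,\qquad b\in F(B,u).
\end{equation}
In Lemma~\ref{l:first} for $K_s$, add and subtract $\phi(a(u))$. This gives
\begin{align*}
\frac{\mu(K_s;C)-\mu(A;C)}{s}&=\int_{\s^{n-1}}h_C(u)\,\phi(a(u))\,\frac{dS_{K_s}(u)-dS_A(u)}{s}\\
&\quad+\int_{\partial K_s}h_C(u)\,\frac{\phi(x)-\phi(a(u))}{s}\,d\Hau^{n-1}(x).
\end{align*}
By (F3), the first integral tends to the first term of \eqref{eq:formula}.

By \eqref{eq:point} and the Lipschitz hypothesis, the second integrand is bounded uniformly for small $s$. Let $N\subset\s^{n-1}$ be the set where $h_B$ is not differentiable. Then $S_A(N)=0$ by (F1) and (F2), so $S_{K_s}(N)=O(s)$ by (F3). The points $x$ with $u\in N$ therefore contribute $O(s)$. At all other points $b=\nabla h_B(u)$, and the integrand is a function of $u$ alone:
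$$q_s(u)=h_C(u)\,\frac{\phi\big(a(u)+s\nabla h_B(u)\big)-\phi(a(u))}{s}.$$
Using (F3) once more, the second integral equals
$$\int_{\s^{n-1}\setminus N}q_s\,dS_{K_s}+O(s)=\int_{\s^{n-1}\setminus N}q_s\,dS_A+O(s).$$
By dominated convergence, this tends to the second term of \eqref{eq:formula}.
\end{proof}

\section{Local Log-submodularity at a Ball}

\subsection{The inequality for rotationally invariant measures}
\label{sec:radial}

For compact, convex sets $Z$ and $C$, set
$$M(Z,C)=(n-1)\int_{\s^{n-1}}h_C\,dS_{B_2^n[n-2],Z}=n(n-1)V(B_2^n[n-2],Z,C)\geq0.$$
We need two upper bounds for $M$. The second is the inequality of \cite{AFO14}, and the first is implicit in the proof of \cite[Lemma 3.3]{FLMZ1}. They come out of the same computation.

\begin{lem}\label{l:slice}
For a centered zonoid $Z$ and a compact, convex set $C$,
\begin{align}
M(Z,C)&\leq n\int_{\s^{n-1}}h_Zh_C\,du,\label{eq:one}\\
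M(Z,C)&\leq\frac{\kappa_{n-2}}{\kappa_{n-1}^2}\int_{\s^{n-1}}h_Z\,du\int_{\s^{n-1}}h_C\,du.\label{eq:two}
\end{align}
Both are equalities if $Z=[-\theta,\theta]$ and $C\subset\theta^\perp$ for some $\theta\in\s^{n-1}$.
\end{lem}

\begin{proof}
All terms are continuous and Minkowski linear in $Z$, so we may take $Z=[-\theta,\theta]$ with $\theta\in\s^{n-1}$. Then $h_Z(u)=|\langle u,\theta\rangle|$ and $\int h_Z\,du=2\kappa_{n-1}$. Let $E=\s^{n-1}\cap\theta^\perp$, with the measure $dv=d\Hau^{n-2}$. The boundary of $B_2^n+sZ$ consists of two hemispheres and a cylinder of height $2s$ over $E$. Thus $dS_{B_2^n+sZ}=du+2s\,dv$, and (F3) gives $M(Z,C)=2\int_Eh_C\,dv$.

Write $u=\sqrt{1-t^2}\,v+t\theta$ with $v\in E$ and $|t|<1$, so that $du=(1-t^2)^{(n-3)/2}\,dt\,dv$. Since $h_C$ is sublinear,
$$h_C\big(\sqrt{1-t^2}\,v+t\theta\big)+h_C\big(\sqrt{1-t^2}\,v-t\theta\big)\geq2\sqrt{1-t^2}\,h_C(v),$$
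with equality if $C\subset\theta^\perp$. Hence, for $k=0,1$,
$$\int_{\s^{n-1}}|\langle u,\theta\rangle|^k\,h_C(u)\,du\geq\frac{M(Z,C)}{2}\int_{-1}^1|t|^k(1-t^2)^{\frac{n-2}{2}}\,dt.$$
For $k=1$ the last integral is $2/n$, which gives \eqref{eq:one}. For $k=0$ it is $\kappa_{n-1}/\kappa_{n-2}$, as one sees by slicing $B_2^{n-1}$, and this gives \eqref{eq:two}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Since $W(e^t)$ is convex and non-decreasing, $W$ is locally Lipschitz on $(0,\infty)$ and has one-sided derivatives $W'_-\leq W'_+$ there. Moreover, $rW'_+(r)$ is non-negative and non-decreasing. Put
$$\alpha=RW'_+(R),\qquad \phi_R=e^{-W(R)}.$$

Lemma~\ref{l:first} gives $\mu(RB_2^n;L)=\phi_RR^{n-1}\int h_L\,du$ for each compact, convex $L$. Next, $|Ru+sv|=R+s\langle u,v\rangle+O(s^2)$ for $u\in\s^{n-1}$. So the density $\phi$ of $\mu$ satisfies the hypotheses of Theorem~\ref{t:formula} for $A=RB_2^n$, and
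$$\phi'(Ru;v)=-\phi_RW'_+(R)\langle u,v\rangle\qquad\text{whenever }\langle u,v\rangle\geq0.$$
As $\langle u,\nabla h_Z(u)\rangle=h_Z(u)\geq0$, Theorem~\ref{t:formula} and \eqref{eq:one} yield
\begin{equation}\label{eq:second}
\mu(RB_2^n;Z,C)=\phi_RR^{n-2}\Big(M(Z,C)-\alpha\int_{\s^{n-1}}h_Zh_C\,du\Big)\leq\frac{n-\alpha}{n}\,\phi_RR^{n-2}M(Z,C).
\end{equation}
On the other hand, integrating the derivative of $n\kappa_nr^ne^{-W(r)}$ over $(0,R)$, we get
\begin{equation}\label{eq:parts}
n\kappa_nR^n\phi_R=\int_{RB_2^n}\big(n-|x|W'_+(|x|)\big)\,d\mu(x)\geq(n-\alpha)\,\mu(RB_2^n).
\end{equation}
Now apply \eqref{eq:second}, then \eqref{eq:parts} together with $M(Z,C)\geq0$, and finally \eqref{eq:two}:
$$\mu(RB_2^n)\,\mu(RB_2^n;Z,C)\leq\kappa_n\phi_R^2R^{2n-2}M(Z,C)\leq\frac{\kappa_{n-2}\kappa_n}{\kappa_{n-1}^2}\,\mu(RB_2^n;Z)\,\mu(RB_2^n;C).\qedhere$$
\end{proof}

The identity in \eqref{eq:parts} is a standard instance of the divergence theorem; its Gaussian version is \cite[Proposition 2.3]{FLMZ1}. For related computations near a ball, see Colesanti, Livshyts and Marsiglietti \cite{CLM17}.

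\subsection{The optimal constant and special measures}
\label{sec:constants}

Keep the notation above, and let $m$ be the mean of $|x|W'_+(|x|)$ over $RB_2^n$ with respect to $\mu$. The identity in \eqref{eq:parts} then reads
\begin{equation}\label{eq:m}
(n-m)\,\mu(RB_2^n)=n\kappa_nR^n\phi_R.
\end{equation}
In particular $m<n$. Call $\mathcal{A}\geq0$ \textit{admissible} if, for all centered zonoids $Z$ and all compact, convex sets $C$,
$$\mu(RB_2^n;Z)\,\mu(RB_2^n;C)\geq\mathcal{A}\,\frac{\kappa_{n-1}^2}{\kappa_{n-2}\kappa_n}\,\mu(RB_2^n)\,\mu(RB_2^n;Z,C).$$

\begin{thm}\label{t:optimal}
Under the hypotheses of Theorem~\ref{t:main}, a constant $\mathcal{A}\geq0$ is admissible if, and only if, $\mathcal{A}(n-\alpha)\leq n-m$.
\end{thm}

\begin{proof}
By \eqref{eq:second} and \eqref{eq:m},
$$\mu(RB_2^n)\,\mu(RB_2^n;Z,C)\leq\frac{n-\alpha}{n-m}\,\kappa_n\phi_R^2R^{2n-2}M(Z,C).$$
Together with \eqref{eq:two}, this shows that the condition is sufficient. If $Z$ and $C$ are orthogonal centered segments of length $2$, both inequalities are equalities and $M(Z,C)>0$. So the condition is also necessary.
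\end{proof}

For convex $W$ differentiable at $R$, the sufficiency is \cite[Lemma 3.3]{FLMZ1} written in another form. In the present form, explicit constants come from upper bounds for the mean $m$. When $\alpha\geq n$ every $\mathcal{A}\geq0$ is admissible, so only $\alpha<n$ is of interest.

\begin{cor}\label{c:p}
Suppose that $\alpha<n$ and that, for some $p>0$, one has $rW'_+(r)\leq\alpha(r/R)^p$ on $(0,R)$. Then
$$\mathcal{A}=\frac{n}{n-\alpha}\Big(1-\frac{\alpha}{n+p}\Big)$$
is admissible.
\end{cor}

\begin{proof}
The density of $\mu$ is a non-increasing function of $|x|$. By Chebyshev's integral inequality, the $\mu$-mean of $(|x|/R)^p$ over $RB_2^n$ is at most its Lebesgue mean, which is $n/(n+p)$. Hence $m\leq n\alpha/(n+p)$.
\end{proof}

For convex $W$ one may take $p=1$, which gives the constant stated after \cite[Theorem 3.4]{FLMZ1}. For $W(r)=r^p/\beta$, up to an additive constant, one gets the constant of \cite[Theorem 3.6]{FLMZ1}. Finally, for the standard Gaussian measure and $R=1$, we have $\alpha=1$. The function $e^{(1-r^2)/2}$ is concave on $[0,1]$, so \eqref{eq:m} and Jensen's inequality, applied as in \cite{FLMZ1}, give
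$$\frac{n}{n-m}=\int_0^1e^{(1-r^2)/2}\,nr^{n-1}dr\leq e^{\frac{2n+1}{2(n+1)^2}}.$$
Thus $\frac{n}{n-1}e^{-\frac{2n+1}{2(n+1)^2}}$ is admissible, which is \cite[Theorem 1.7]{FLMZ1}.

\section{Concluding Remarks}
\label{sec:remarks}

If $W$ has a corner at $R$, the mixed derivative may depend on the order of differentiation, but Theorem~\ref{t:main} holds for either order. Indeed, by Theorem~\ref{t:formula}, $\mu(RB_2^n;C,Z)$ is given by the middle expression in \eqref{eq:second}, with $\alpha$ replaced by $RW'_-(R)$ on the set $\{h_C<0\}$. Since $W'_-(R)\leq W'_+(R)$ and $h_Z\geq0$, it follows that $\mu(RB_2^n;C,Z)\leq\mu(RB_2^n;Z,C)$.

Apart from $h_Z\geq0$, the hypothesis on $Z$ enters only through Lemma~\ref{l:slice}, which does not involve $\mu$. Theorem~\ref{t:main} therefore extends to any pair $(Z,C)$ with $0\in Z$ that satisfies \eqref{eq:one} and \eqref{eq:two}. Hug and Schneider \cite{HS11} conjectured \eqref{eq:two} for all pairs of convex bodies; our argument does not address that question.

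\begin{thebibliography}{99}

\bibitem{AFO14} S. Artstein-Avidan, D. Florentin and Y. Ostrover, \textit{Remarks about mixed discriminants and volumes}, Commun. Contemp. Math. 16 (2014), 1350031.

\bibitem{CLM17} A. Colesanti, G. V. Livshyts and A. Marsiglietti, \textit{On the stability of Brunn-Minkowski type inequalities}, J. Funct. Anal. 273 (2017), 1120--1139.

\bibitem{CR23} D. Cordero-Erausquin and L. Rotem, \textit{Improved log-concavity for rotationally invariant measures of symmetric convex sets}, Ann. Probab. 51 (2023), 987--1003.

\bibitem{FLMZ1} M. Fradelizi, D. Langharst, M. Madiman and A. Zvavitch, \textit{Weighted Brunn-Minkowski theory I: On weighted surface area measures}, J. Math. Anal. Appl. 529 (2024), 127519; arXiv:2212.13522.

\bibitem{FLMZ2} M. Fradelizi, D. Langharst, M. Madiman and A. Zvavitch, \textit{Weighted Brunn-Minkowski theory II: Inequalities for mixed measures and applications}, arXiv:2402.10314.

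\bibitem{HLYZ16} Y. Huang, E. Lutwak, D. Yang and G. Zhang, \textit{Geometric measures in the dual Brunn-Minkowski theory and their associated Minkowski problems}, Acta Math. 216 (2016), 325--388.

\bibitem{HS11} D. Hug and R. Schneider, \textit{Reverse inequalities for zonoids and their application}, Adv. Math. 228 (2011), 2634--2646.

\bibitem{KL23} L. Kryvonos and D. Langharst, \textit{Weighted Minkowski's existence theorem and projection bodies}, Trans. Amer. Math. Soc. 376 (2023), 8447--8493.

\bibitem{LZ26} M. Lafi and A. Zvavitch, \textit{Geometric large-deviation-type principles for mixed measures}, arXiv:2602.18927.

\bibitem{Liv19} G. V. Livshyts, \textit{An extension of Minkowski's theorem and its applications to questions about projections for measures}, Adv. Math. 356 (2019), 106803.

\bibitem{Sch14} R. Schneider, \textit{Convex Bodies: The Brunn-Minkowski Theory}, 2nd expanded ed., Cambridge University Press, 2014.

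\end{thebibliography}

\end{document}
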